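\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prp}{Proposition}[subsection]
\newtheorem{lm}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prp]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}

\title{Lefschetz symmetries of generalized periods\\ in dimensions $n>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirror symmetry suggests that the generalized periods of a Calabi--Yau
manifold $X$ have symmetries which cannot be seen in their definition.
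We prove this for every compact K\"ahler manifold with trivial canonical
bundle, without assuming that a mirror exists. The semisimple group
generated by the Lefschetz $SL_2$'s of all K\"ahler classes preserves the
generalized periods over the whole extended moduli space.

In particular the Barannikov--Kontsevich potential has a Hodge symmetry,
which exchanges $H^q(X,\Lambda^pT_X)$ with $H^p(X,\Lambda^qT_X)$, and the
generalized periods together with the Hodge metric do not depend, up to
isomorphism, on the K\"ahler class. For projective $X$ we obtain a reductive
group which depends only on $D^bCoh(X)$ and contains the Lefschetz groups of
all Fourier--Mukai partners.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the symmetries of the generalized variation of Hodge
structure of a Calabi--Yau manifold $X$ of arbitrary dimension $n$.

The extended moduli space of $X$, with tangent space
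$\oplus_{p,q}H^q(X,\Lambda^pT_X)$, was introduced in \cite{bk}.
Barannikov \cite{b1} defined a period map on it and attached a solution
$\FF^W$ of the WDVV equations to every isotropic filtration $W$ of
$H^*(X,\C)$ complementary to the Hodge filtration. He conjectured that, for a
limiting weight filtration, $\FF^W$ is the genus zero Gromov--Witten potential
of the mirror manifold $Y$, and treated the case where $Y$ is a projective
complete intersection.

The conjecture suggests statements about $X$ alone. The Gromov--Witten
potential of $Y$ is invariant under the Zariski closure of the monodromy group
of $Y$. If $Y$ has a maximal degeneration, one expects this group to contain
an $SL_2$ whose Weyl element exchanges $H^{p,q}(Y)$ and $H^{q,p}(Y)$. The
mirror of this $SL_2$ is the Lefschetz $SL_2$ of a K\"ahler class of $X$. So
$\FF^W$ ought to be symmetric in $p$ and $q$. Its construction is not: $q$ is a
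cohomological degree, $p$ is the degree of a polyvector, and the dual Lefschetz
operator commutes with neither of the two differentials which enter the
Maurer--Cartan equation.

Let $G\subset GL(H^*(X,\C))$ be the group generated by the Lefschetz $SL_2$'s
of all K\"ahler classes \cite{ll}. The generalized periods for all choices of
$W$ are slices of a single formal cone $\LL\subset H^*(X,\C)((\hbar))$. The
main result, Theorem \ref{th:cone}, is that
\[
G\cdot\LL=\LL
\]
for every compact K\"ahler manifold with trivial canonical bundle. It gives
(Theorem \ref{th:inv})
\[
\FF^W(g\tau)=\FF^W(\tau)\qquad\text{for all } g\in G \text{ with } gW=W .
\]
The condition $gW=W$ holds for all $g\in G$ in the case of the original
Barannikov--Kontsevich structure. It also does for limiting weight filtrations
when $h^{2,0}(X)=0$. For strict Calabi--Yau threefolds the invariance follows
from the grading. In higher dimensions it relates couplings of classes from
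different cohomology groups of $X$.

Several related facts were known. For hyperk\"ahler manifolds polyvector fields
can be identified with forms, and the statement for the cubic term of $\FF^W$
is contained in the theory of Verbitsky and Looijenga--Lunts \cite{v,ll}.
Taelman \cite{t} used this identification to prove that the
Looijenga--Lunts--Verbitsky algebra of a holomorphic symplectic variety is a
derived invariant. On any Calabi--Yau manifold the Lefschetz operators are
derivations of the algebra of smooth polyvector-valued forms, see Mohri
\cite{mo}. The K\"ahler identities for this algebra were used by Cirici and
Horel \cite{ch} to prove its formality as a hypercommutative algebra. Abuaf
\cite{a1,a2} combined the Hochschild action with the Hodge--Riemann relations to
obtain derived invariants. The use of hard Lefschetz to control tensors which
commute with a K\"ahler class goes back to Deligne \cite{d}. As far as we know,
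the invariance of the generalized periods and Theorem \ref{th:der} are new.

These results fall short of the mirror conjecture of \cite{b1}. We do not prove
it for any new pair of manifolds, and we do not prove the derived invariance of
Hodge numbers.

In section \ref{s:basics} we recall the generalized periods in the form which
we need. Theorem \ref{th:cone} is proved in section \ref{s:cone}. A Borel
subgroup of each Lefschetz $SL_2$ acts on solutions of the Maurer--Cartan
equation. The cone is a graph whose Taylor coefficients lie in
finite-dimensional representations, and this forces invariance under the whole
$SL_2$. Section \ref{s:inv} gives the consequences for the invariants of the
generalized variation of Hodge structure. In section \ref{s:der} we show that
the Hodge symmetry is a Cartan involution of a reductive group attached to
$D^bCoh(X)$. Section \ref{s:ms} returns to mirror symmetry.

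Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$ with a
nowhere vanishing holomorphic $n$-form $\Om$. We put
\[
H=H^*(X,\C),\qquad H_j=\oplus_{a-b=j}H^{a,b}(X).
\]
The parity of a form or class of degree $k$ is that of $k-n$, so that $\Om$ is
even. Commutators are graded. By an Artin algebra we mean a finite-dimensional
local supercommutative algebra $R=\C\oplus\mm$.

\section{Basics of generalized periods}\label{s:basics}

The material of this section is due to Barannikov \cite{b1,b2}. The description
by a cone follows \cite{b2} and \cite{cl}.

\subsection{Polyvector fields as operators}

Let $A=\oplus A^{a,b}$ be the space of smooth forms on $X$. We regard
\[
P=\oplus_{p,q}P^{p,q},\qquad P^{p,q}=A^{0,q}(X,\Lambda^pT_X),
\]
as the supercommutative algebra of operators on $A$ generated by functions,
multiplications by $(0,1)$-forms and contractions with $(1,0)$-vector fields.
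This fixes all signs. The map $\alpha\mapsto\alpha\Om$ is a bijection
$P^{p,q}\to A^{n-p,q}$ commuting with $\db$. Hence
\begin{equation}\label{eq:ident}
H^q(X,\Lambda^pT_X)\simeq H^{n-p,q}(X),
\end{equation}
and $H$ becomes a supercommutative algebra with unit $\Om$. We denote this
product by $\circ$, to distinguish it from the cup product. It has the invariant
pairing
\[
\eta(u,v)=\int_X(u\circ v)\wedge\Om .
\]

Put $Q=\db+\hbar\p$. Harmonic forms are closed under both $\p$ and $\db$. Their
inclusion into $(A[[\hbar]],Q)$ is a quasi-isomorphism, since it is one modulo
$\hbar$. Thus
\begin{equation}\label{eq:coh}
H(A[[\hbar]],Q)=H[[\hbar]],\qquad H(A((\hbar)),Q)=H((\hbar)).
\end{equation}
By the $\p\db$-lemma, any form closed under both $\p$ and $\db$ represents its
de Rham class in (\ref{eq:coh}).

\subsection{The cone}

For $\alpha,\beta\in P$ the operators $[\db,\alpha]$ and $[[\p,\alpha],\beta]$
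belong to $P$. Up to sign, the second one is the Schouten bracket. Therefore,
for an even element $\ga\in P[[\hbar]]\otimes\mm$,
\begin{equation}\label{eq:mc}
Q(e^{\ga/\hbar}\Om)=\hbar^{-1}e^{\ga/\hbar}
\Bigl(Q(\ga\Om)+\tfrac12[[\p,\ga],\ga]\Om\Bigr).
\end{equation}
The vanishing of the expression in parentheses is the Maurer--Cartan equation
of \cite{b1}. For a solution $\ga$ put
\[
f_\ga=[e^{\ga/\hbar}\Om]\in H((\hbar))\otimes R .
\]
The infinitesimal gauge transformation with odd parameter
$\xi\in P[[\hbar]]\otimes\mm$ changes $e^{\ga/\hbar}\Om$ by
$\hbar^{-1}Q(\xi e^{\ga/\hbar}\Om)$. So $f_\ga$ depends only on the gauge class
of $\ga$. The \emph{cone of generalized periods}, or more precisely its formal
germ at $\Om$, is the functor
\[
\LL(R)=\{f_\ga\ |\ \ga \text{ is a solution over } R\}.
\]

\begin{prp}\label{pr:graph}
Let $K$ be a $\Z_2$-graded complement to $H[[\hbar]]$ in $H((\hbar))$. For
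$f\in\LL(R)$ let $x(f)$ be the component of $\hbar(f-\Om)$ in
$H[[\hbar]]\otimes\mm$ along $K\otimes\mm$. Then $x$ is a bijection from
$\LL(R)$ to the even part of $H[[\hbar]]\otimes\mm$.
\end{prp}

\begin{proof}
We show by induction on $\dim R$ that every even element is $x(f_\ga)$ for a
solution $\ga$, unique up to gauge equivalence. Choose a nonzero graded ideal
$I\subset\mm$ with $\mm I=0$. For even $c\in P[[\hbar]]\otimes I$ we have
\begin{equation}\label{eq:shift}
e^{(\ga+c)/\hbar}\Om=e^{\ga/\hbar}\Om+\hbar^{-1}c\,\Om .
\end{equation}

Take a solution over $R/I$ with the required value of $x$ and lift it to an even
element $\ga$ over $R$. By (\ref{eq:mc}), $Q(e^{\ga/\hbar}\Om)=\hbar^{-1}o$ with
$o\in A[[\hbar]]\otimes I$. The form $o$ is closed and its class dies in
$H((\hbar))\otimes R$. By (\ref{eq:coh}) it is exact in $A[[\hbar]]\otimes I$.
So we can correct $\ga$ to a solution by (\ref{eq:shift}). Adding a further
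element $c$ with $Q(c\,\Om)=0$ changes $x(f_\ga)$ by $[c\,\Om]$, which is an
arbitrary even element of $H[[\hbar]]\otimes I$. This proves existence.

Suppose that $x(f_\ga)=x(f_{\ga'})$. By induction, after a gauge transformation,
$\ga'=\ga+c$ with $c\in P[[\hbar]]\otimes I$. By (\ref{eq:shift}) the form
$c\,\Om$ is closed and $[c\,\Om]=0$. Then $c\,\Om=Q(\xi\Om)$ with
$\xi\in P[[\hbar]]\otimes I$, and $\xi$ is a gauge equivalence between $\ga$ and
$\ga'$.
\end{proof}

Take $K=\hbar^{-1}H[\hbar^{-1}]$. The bijection is natural in $R$, so $\LL$ is
the graph of a formal map:
\begin{equation}\label{eq:graph}
\hbar(f-\Om)=x+\sum_{k\geq2}\frac1{k!}S_k(x,\dots,x),\qquad
S_k:H[[\hbar]]^{\otimes k}\to\hbar^{-1}H[\hbar^{-1}].
\end{equation}
Here the $S_k$ are $\C$-multilinear, even and supersymmetric. They are
determined by $\LL$, as one sees by taking for $R$ a tensor product of $k$
algebras of even or odd dual numbers.

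\subsection{Complementary filtrations}\label{ss:W}

The Hodge filtration is indexed as in \cite{b1}:
\[
F^{\geq r}=\oplus_{n+j\geq 2r}H_j .
\]
We consider it separately on the even part of $H$, where $r\in\Z$, and on the
odd part, where $r\in\frac12+\Z$. An increasing $\Z_2$-graded filtration $W$ is
\emph{complementary} if each of the two parts is equal to
$F^{\geq r}\oplus W_{\leq r-1}$ for all $r$. We call $W$ \emph{admissible} if in
addition it is compatible with the grading by cohomological degree and
$W_{\leq r}$ is orthogonal to $W_{\leq n-r-1}$ under the Poincar\'e pairing.

Let $\rho$ act on $H_j$ as multiplication by $\hbar^{(n-j)/2}$. On forms the same
rescaling conjugates $Q$ to $\hbar^{1/2}d$. Put
\[
K_W=\rho^{-1}\Bigl(\sum_r W_{\leq r}\,\hbar^{\,n-r-1}\C[\hbar^{-1}]\Bigr)
\subset H((\hbar)).
\]
Let $v$ run over a basis of $H$ adapted to the decomposition
$H=\oplus_r F^{\geq r}\cap W_{\leq r}$. The elements
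$e_v=\rho^{-1}(\hbar^{n-r}v)$ form a basis of $H[[\hbar]]$ over $\C[[\hbar]]$,
and $K_W$ is spanned by the $\hbar^{-i}e_v$ with $i\geq1$. Hence $K_W$ is a
complement to $H[[\hbar]]$, and reduction modulo $\hbar$ is an isomorphism
\[
H[[\hbar]]\cap\hbar K_W\longrightarrow H .
\]
Denote its inverse by $\iota_W$. By Proposition \ref{pr:graph} there is a unique
formal family $f^W(\tau)$ of points of $\LL$, with $\tau\in H$, such that
\begin{equation}\label{eq:norm}
\hbar\bigl(f^W(\tau)-\Om\bigr)\equiv\iota_W(\tau)\pmod{K_W}.
\end{equation}
This is the normalization of \cite[Theorem 1]{b1}. The variable $\tau$ is the
flat coordinate on the extended moduli space, where we identify
$\mathrm{Gr}\,W$ with $\mathrm{Gr}\,F=H$. The generalized period map is
$\Pi^W=(\rho f^W)|_{\hbar=1}$.

We use the following result of \cite[\S5]{b1}. For admissible $W$ there is a
formal family of products $\circ_\tau$ on $H$, with $\circ_0=\circ$, determined by
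\begin{equation}\label{eq:prod}
\hbar\,\p_u\p_vf^W=\p_{u\circ_\tau v}f^W .
\end{equation}
Together with the constant metric $\eta$ it defines a Frobenius manifold. The
\emph{potential} $\FF^W$ is the series without terms of degree less than three
such that $\p_u\p_v\p_w\FF^W=\eta(u\circ_\tau v,w)$. The structure of \cite{bk}
corresponds to the conjugate Hodge filtration
$\overline F_{\leq r}=\oplus_{n+j\leq2r}H_j$.

\section{Symmetries of the cone}\label{s:cone}

\subsection{The Lefschetz group}

Let $h$ act on $H^k(X,\C)$ as $k-n$. By the hard Lefschetz theorem, cup product
$L_\om$ with a K\"ahler class $\om$ belongs to a unique $\mathfrak{sl}_2$-triple
$(L_\om,h,\Lambda_\om)$ acting on $H$. Let $SL_2(\om)\subset GL(H)$ be the image
of the corresponding representation of $SL_2(\C)$. Let $G$ be the group generated
by all $SL_2(\om)$. It is a connected algebraic group defined over $\R$, and it is
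semisimple \cite{ll}. It preserves each $H_j$ and fixes $\Om$ and
$\overline\Om$. We let it act $\hbar$-linearly on $H((\hbar))$.

The Weyl element
\[
w_\om=e^{L_\om}e^{-\Lambda_\om}e^{L_\om}
\]
is real. If $u\in H^k(X,\C)$ is primitive and $m=n-k$, then
\begin{equation}\label{eq:weyl}
w_\om\Bigl(\frac{L_\om^ru}{r!}\Bigr)=(-1)^r\frac{L_\om^{m-r}u}{(m-r)!}.
\end{equation}
Thus $w_\om$ maps $H^{a,b}$ to $H^{n-b,n-a}$. Under (\ref{eq:ident}) it maps
$H^q(X,\Lambda^pT_X)$ to $H^p(X,\Lambda^qT_X)$.

\begin{lm}\label{lm:borel}
A multilinear map $H^{\otimes k}\to H$ or $H^{\otimes k}\to\C$ which is invariant
under $L_\om$ and $h$ is invariant under $SL_2(\om)$.
\end{lm}

\begin{proof}
It is a highest weight vector of weight zero in a finite-dimensional
representation of $\mathfrak{sl}_2$.
\end{proof}

\subsection{Symmetries acting on forms}

Choose a K\"ahler form in the class $\om$ and denote it, and multiplication by it,
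by the same letter. For $s\in\C^*$ let $\sigma_s$ act on $A^{a,b}$ as
$s^{a+b-n}$.

\begin{prp}\label{pr:borel}
Let $g=e^{t\om}$ with $t\in\C$, or $g=\sigma_s$. Then
\begin{enumerate}
\item $g\Om=\Om$;
\item $gPg^{-1}=P$, and conjugation by $g$ preserves parity;
\item $gQg^{-1}$ is a nonzero constant multiple of $Q$.
\end{enumerate}
The induced operators on $H((\hbar))$ are $e^{tL_\om}$ and $s^h$. They preserve
$\LL$ and the product $\circ$.
\end{prp}

\begin{proof}
We have $\om\wedge\Om=0$ by type. The operator $\om$ commutes with functions and
with $(0,1)$-forms. Its commutator with the contraction by a $(1,0)$-vector field
is multiplication by a $(0,1)$-form. Hence $[\om,P]\subset P$. Since $\om$ is
closed and of type $(1,1)$, it commutes with $\p$ and $\db$. This proves the three
assertions for $e^{t\om}$.

For $\sigma_s$ the first assertion is clear. Conjugation by $\sigma_s$ acts on
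$P^{p,q}$ as $s^{q-p}$ and multiplies both $\p$ and $\db$ by $s$.

Both operators preserve the space of forms closed under $\p$ and $\db$, which
identifies their action on (\ref{eq:coh}). If $\ga$ is a solution over $R$, then
\[
g\bigl(e^{\ga/\hbar}\Om\bigr)=e^{g\ga g^{-1}/\hbar}\Om ,
\]
and the left hand side is $Q$-closed. So $g\ga g^{-1}$ is a solution and
$gf_\ga=f_{g\ga g^{-1}}$. Finally, $g(\alpha\Om)=(g\alpha g^{-1})\Om$. Conjugation
by $g$ is an automorphism of the algebra $P$ which preserves $\db$-closed and
$\db$-exact elements. Hence $g$ preserves $\circ$.
\end{proof}

\subsection{Invariance of the cone}

\begin{thm}\label{th:cone}
Let $X$ be a compact K\"ahler manifold with trivial canonical bundle. Then the
group $G$ preserves the cone $\LL$ of generalized periods. It acts on
$\oplus_{p,q}H^q(X,\Lambda^pT_X)$ by algebra automorphisms preserving $\eta$.
\end{thm}

\begin{proof}
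An element $g\in G$ fixes $\Om$ and preserves both $H[[\hbar]]$ and
$\hbar^{-1}H[\hbar^{-1}]$. By (\ref{eq:graph}), it preserves $\LL$ if and only if
all the maps $S_k$ commute with $g$. By Proposition \ref{pr:borel} this holds for
$g=e^{tL_\om}$ and $g=s^h$.

Fix series $\varphi_1,\dots,\varphi_k\in\C[[\hbar]]$ and an integer $l\geq1$.
Define a multilinear map $H^{\otimes k}\to H$ by
\[
(u_1,\dots,u_k)\longmapsto\text{the coefficient of }\hbar^{-l}\text{ in }
S_k(\varphi_1u_1,\dots,\varphi_ku_k).
\]
It is invariant under $L_\om$ and $h$, hence under $SL_2(\om)$ by Lemma
\ref{lm:borel}. Since $H$ is finite-dimensional, the elements $\varphi u$ span
$H[[\hbar]]$. Therefore $S_k$ commutes with $SL_2(\om)$. This holds for every
K\"ahler class, so $G$ preserves $\LL$.

The same lemma applies to the product $\circ$. The functional
$u\mapsto\int_Xu\wedge\Om$ is the coordinate on $H_{-n}=H^{0,n}(X)$, and $G$ acts
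trivially on this line. So $\eta$ is invariant as well.
\end{proof}

\begin{rem}
Only the Borel subgroup acts on the complex $(A,Q)$ in this argument. A formal
subspace invariant under a Borel subgroup need not be invariant under $SL_2$. It
is essential that $\LL$ is a graph over all of $H[[\hbar]]$, that is, that the
extended deformations are unobstructed and the period map is a local isomorphism.
\end{rem}

\section{Invariants of the generalized variation of Hodge structure}\label{s:inv}

\subsection{Equivariance of the periods}

Since $G$ preserves each $H_j$, it preserves $F$ and commutes with $\rho$. So it
acts on the set of complementary filtrations.

\begin{thm}\label{th:inv}
For every complementary filtration $W$ and every $g\in G$,
\[
f^{gW}(g\tau)=g\,f^W(\tau),\qquad \Pi^{gW}(g\tau)=g\,\Pi^W(\tau).
\]
If $W$ is admissible and $gW=W$, then $\FF^W(g\tau)=\FF^W(\tau)$.
\end{thm}

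\begin{proof}
We have $gK_W=K_{gW}$ and $g\,\iota_W=\iota_{gW}\,g$. By Theorem \ref{th:cone}
the family $gf^W(\tau)$ lies on $\LL$. It satisfies
\[
\hbar\bigl(gf^W(\tau)-\Om\bigr)\equiv\iota_{gW}(g\tau)\pmod{K_{gW}}.
\]
The uniqueness in (\ref{eq:norm}) gives the first formula. The second follows
because $g$ commutes with $\rho$.

If $gW=W$, then (\ref{eq:prod}) gives
$gu\circ_{g\tau}gv=g(u\circ_\tau v)$. As $g$ preserves $\eta$, the series
$\FF^W(g\tau)$ and $\FF^W(\tau)$ have the same third derivatives. Hence they are
equal.
\end{proof}

The filtration $\overline F$ is preserved by all of $G$. The next proposition
covers the filtrations used in mirror symmetry.

\begin{prp}\label{pr:limit}
Let $X$ be a fiber of a smooth projective family over a punctured disc. Let $N$ be
the logarithm of the unipotent part of the monodromy on $H$, and let $W$ be the
weight filtration of $N$, with any fixed convention for the indices. If $\om$ is a
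K\"ahler class with $N\om=0$, then $SL_2(\om)$ commutes with $N$ and preserves
$W$. If $h^{2,0}(X)=0$, the same holds for $G$.
\end{prp}

\begin{proof}
The operator $N$ is a derivation of the cup product and has degree zero. So it
commutes with $L_\om$ and $h$, and with $SL_2(\om)$ by Lemma \ref{lm:borel}. An
automorphism commuting with $N$ preserves its weight filtration.

The monodromy on $H^2$ preserves the integral lattice, the polarization class and
the Hodge--Riemann form on primitive classes. If $h^{2,0}=0$, this form is
definite. The monodromy on $H^2$ is then finite, and $N\om=0$ for all $\om$.
\end{proof}

\subsection{Hodge symmetry and selection rules}

In this subsection $W$ is admissible and is preserved by $SL_2(\om)$. We write
$\langle u_1,\dots,u_k\rangle$ for the Taylor coefficients of $\FF^W$ at the
origin.

\begin{cor}[Hodge symmetry]
The map $w_\om$ is an automorphism of the Frobenius manifold defined by $W$ which
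exchanges $H^q(X,\Lambda^pT_X)$ and $H^p(X,\Lambda^qT_X)$. For all $k$,
\[
\langle w_\om u_1,\dots,w_\om u_k\rangle=\langle u_1,\dots,u_k\rangle .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{th:inv} to $g=w_\om$.
\end{proof}

\begin{cor}
Let $u_i\in H^{n-m_i}(X,\C)$ be primitive classes. The numbers
\[
\langle L_\om^{r_1}u_1,\dots,L_\om^{r_k}u_k\rangle
\]
vanish unless $2\sum r_i=\sum m_i$ and $2m_j\leq\sum_i m_i$ for every $j$. For
$k=3$ and fixed $u_1,u_2,u_3$ they are equal to a single constant times universal
coefficients depending only on the $m_i$ and $r_i$.
\end{cor}

\begin{proof}
A nonzero class $u_i$ generates the irreducible representation $V_{m_i}$ of
highest weight $m_i$. The numbers are the values of an invariant functional on
$V_{m_1}\otimes\dots\otimes V_{m_k}$. The assertions follow from the
Clebsch--Gordan rule.
\end{proof}

\begin{cor}
The primitive cohomology $H^n_{prim}(X,\C)$ is a Frobenius submanifold of the
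extended moduli space. If $G$ preserves $W$, so is $H^G$.
\end{cor}

\begin{proof}
These subspaces are the invariants of the reductive groups $SL_2(\om)$ and $G$.
They contain the unit and are preserved by the grading. The restriction of $\eta$
to each of them is nondegenerate. At an invariant point $\tau$ the product
$\circ_\tau$ is equivariant, so a product of invariant vectors is invariant.
\end{proof}

\section{Hodge metrics and derived categories}\label{s:der}

\subsection{A reductive group}

The Mukai pairing on $H$ is given by
\[
(x,y)_M=i^{\,k}\int_Xx\wedge y,\qquad x\in H^k(X,\C).
\]
It pairs $H_j$ with $H_{-j}$. It is invariant under $L_\om$ and $h$, hence under
$G$ by Lemma \ref{lm:borel}.

Let $\mathcal A\subset\mathrm{End}(H)$ be the algebra of contractions with classes
from $\oplus H^q(X,\Lambda^pT_X)$, that is, of the operators $u\circ(\cdot)$.
Define $\Gamma(X)$ as the real algebraic group of all $g\in GL(H^*(X,\R))$ which
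preserve each $H_j$, preserve the Mukai pairing and satisfy
$g\mathcal Ag^{-1}=\mathcal A$. By Theorem \ref{th:cone},
\begin{equation}\label{eq:incl}
G(\R)\subset\Gamma(X).
\end{equation}
In particular $w_\om\in\Gamma(X)$.

Let $(\cdot,\cdot)_\om$ be the Hodge metric on $H$, given by the $L^2$ product of
harmonic representatives. The subspaces $H_j$ are orthogonal for it.

\begin{lm}\label{lm:metric}
For $x,y\in H_j$ we have
$(x,y)_\om=(-1)^{j(j-1)/2}\,(x,w_\om\overline y)_M$.
\end{lm}

\begin{proof}
Distinct summands of the Hodge--Lefschetz decomposition are orthogonal for both
sides. Let $u\in H^{a,b}$ be primitive, and put $k=a+b$, $j=a-b$, $m=n-k$ and
$x=L_\om^ru/r!$. By (\ref{eq:weyl}),
\[
(x,w_\om\overline x)_M=\frac{i^{\,k}}{r!\,(m-r)!}\int_Xu\wedge\overline u\wedge\om^m .
\]
The Hodge--Riemann relations and Weil's formula for the Hodge star operator give
\[
(x,x)_\om=\frac{i^{\,j}(-1)^{k(k-1)/2}}{r!\,(m-r)!}
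\int_Xu\wedge\overline u\wedge\om^m .
\]
The ratio of the two coefficients is $i^{\,k^2-j}$. It is equal to
$(-1)^{j(j-1)/2}$ because $k\equiv j\pmod 2$. The lemma follows by polarization.
\end{proof}

\begin{prp}\label{pr:red}
The group $\Gamma(X)$ is reductive, and conjugation by $w_\om$ is a Cartan
involution of it.
\end{prp}

\begin{proof}
By Lemma \ref{lm:metric}, the adjoint of $g\in\Gamma(X)$ with respect to the Hodge
metric is $w_\om^{-1}g^{-1}w_\om$. It lies in $\Gamma(X)$ by (\ref{eq:incl}). A real
algebraic group closed under adjoints is reductive, and the inverse of the adjoint
is a Cartan involution \cite{mos}.
\end{proof}

We will use the following standard fact. If a real algebraic group contains a
diagonalizable operator $\pi$ with positive eigenvalues, then it contains $\pi^t$ for
all $t\in\R$, since these powers lie in the Zariski closure of the group generated
by $\pi$.

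\begin{prp}\label{pr:kahler}
For any two K\"ahler classes $\om,\om'$ there is an element of $G(\R)$ which is an
isometry from $(\cdot,\cdot)_\om$ to $(\cdot,\cdot)_{\om'}$. Thus the cone $\LL$,
taken together with the real structure and the Hodge metric on $H$, is independent
of the K\"ahler class up to isomorphism.
\end{prp}

\begin{proof}
Put $\pi=w_\om^{-1}w_{\om'}\in G(\R)$. Lemma \ref{lm:metric} gives
$(x,y)_{\om'}=(x,\pi y)_\om$. So $\pi$ is self-adjoint and positive. The element
$\pi^{-1/2}\in G(\R)$ is the required isometry, and it preserves $\LL$ by Theorem
\ref{th:cone}.
\end{proof}

\subsection{Fourier--Mukai partners}

Assume now that $X$ is projective, and let $D^bCoh(X)\simeq D^bCoh(X')$ be an
equivalence with $X'$ smooth and projective. We need the following known facts.
The variety $X'$ has dimension $n$ and trivial canonical bundle. The Mukai vector
of the kernel induces an isomorphism $\Phi:H^*(X,\R)\to H^*(X',\R)$ which preserves
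the subspaces $H_j$ and the Mukai pairings \cite[Chapters 4 and 5]{hu}. Moreover
$\Phi\mathcal A\Phi^{-1}=\mathcal A'$. This last fact follows from
\cite[Theorem 1.4]{crv} and \cite[Theorem 1.2]{ms}; see \cite[\S2.1]{a2} for this
formulation.

\begin{thm}\label{th:der}
Let $X$ and $X'$ be derived equivalent projective manifolds with trivial canonical
bundle.
\begin{enumerate}
\item The map $\Phi$ identifies the reductive groups $\Gamma(X)$ and $\Gamma(X')$. In
particular $\Gamma(X)$ contains the image of $\mathrm{Aut}\,D^bCoh(X)$ and the real
Lefschetz group of every Fourier--Mukai partner.
\item For arbitrary K\"ahler classes $\om$ on $X$ and $\om'$ on $X'$ there is a real
isomorphism $\Psi:H^*(X,\C)\to H^*(X',\C)$ which preserves the subspaces $H_j$, the
Mukai pairings and the Hodge metrics, satisfies $\Psi w_\om=w_{\om'}\Psi$, and is an
isomorphism of algebras for the products defined by $\Om$ and $\Om'=\Psi\Om$.
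\end{enumerate}
\end{thm}

\begin{proof}
The map $\Phi$ preserves all the data in the definition of $\Gamma$. So the first part
follows from Proposition \ref{pr:red} and from (\ref{eq:incl}) applied to $X'$.

For the second part put
\[
\pi=w_\om^{-1}\Phi^{-1}w_{\om'}\Phi\in\Gamma(X).
\]
By Lemma \ref{lm:metric} on $X$ and on $X'$ we have
$(\Phi x,\Phi y)_{\om'}=(x,\pi y)_\om$. Hence $\pi$ is self-adjoint and positive, and
$\pi^{-1/2}\in\Gamma(X)$. The map $\Psi=\Phi\pi^{-1/2}$ is real and preserves the
$H_j$, the Mukai pairings and the Hodge metrics. By Lemma \ref{lm:metric} it
intertwines $w_\om$ and $w_{\om'}$.

Since $H_n=\C\Om$, the class $\Om'=\Psi\Om$ is a holomorphic volume form on $X'$. For
$\alpha\in\mathcal A$ we have $\Psi(\alpha\Om)=(\Psi\alpha\Psi^{-1})\Om'$ with
$\Psi\alpha\Psi^{-1}\in\mathcal A'$. So $\Psi$ is multiplicative.
\end{proof}

\begin{rem}
For symplectic varieties Taelman \cite{t} proves that the
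Looijenga--Lunts--Verbitsky algebra is itself a derived invariant. Theorem
\ref{th:der} applies to all Calabi--Yau manifolds, but asserts only that the Lefschetz
groups of all partners lie in one reductive group. Their Weyl elements are conjugate
in this group. If the gradings $h$ were conjugate as well, the partners would have the
same Hodge numbers. We do not know whether they are.
\end{rem}

\section{Mirror symmetry in dimensions $n>3$}\label{s:ms}

\subsection{A condition on the mirror manifold}

Let $X_q$ be a smooth projective family of Calabi--Yau manifolds over a punctured
polydisc, with unipotent monodromy and $h^{2,0}(X_q)=0$. Suppose that the limiting
weight filtration $W$ is admissible for small $q$. By Proposition \ref{pr:limit} and
Theorem \ref{th:inv}, the potential of $X_q$ is invariant under $G$. The group $G$ is
generated by $SL_2$'s of classes in $H^2$, on which the monodromy is trivial. So its
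action on the constant space $\mathrm{Gr}\,W$ does not depend on $q$.

The conjecture of \cite{b1} for a pair $(X_q,Y)$ asserts that there is a constant
isomorphism $H^*(Y,\C)\simeq\mathrm{Gr}\,W$ which takes $H^{a,b}(Y)$ to the summand
corresponding to $H^b(X_q,\Lambda^aT)$, and identifies the pairings and the third
derivatives of the two potentials as series in $\tau$ and $q$.

\begin{prp}
If $(X_q,Y)$ satisfies this conjecture, then $G$ acts on $H^*(Y,\C)$ by automorphisms
of the cup product and of the big quantum cohomology. The operator which acts on
$H^{a,b}(Y)$ as $b-a$ is the neutral element of an $\mathfrak{sl}_2$-triple of
derivations of $H^*(Y,\C)$.
\end{prp}

\begin{proof}
The action of $G$ on $\mathrm{Gr}\,W$ is constant, so it preserves each coefficient of
the $q$-expansion of the third derivatives of the potential. It preserves the pairing
by Theorem \ref{th:cone}. The term with $q=0$ and $\tau=0$ is the cup product of $Y$.
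Finally, $h$ acts on $H^b(X_q,\Lambda^aT)\simeq H^{n-a,b}(X_q)$ as $b-a$.
\end{proof}

Thus a manifold $Y$ which has such a mirror carries the symmetries that a maximal
degeneration of $Y$ would produce, even if no such degeneration is known. The
condition involves only the cohomology ring of $Y$ with its Hodge decomposition.

\end{document}
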